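\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}

\title{An extremal weak tiling that is not a tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A convex body which tiles its complement weakly is known to tile the space properly. Kolountzakis, Lev and Matolcsi asked whether, in addition, every extreme point of the set of its weak tilings is a proper tiling. We show that this holds for all convex bodies in $\R^d$ if and only if $d\le 2$. For the cube in dimension $d\ge 3$, every metrizable compact convex set occurs as a face of the set of weak tilings, and some extreme points are not pure point measures. Moreover, the weak tiling associated with a periodic spectrum of the cube need not be an average of proper tilings.
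\end{abstract}

\maketitle

\section{Introduction}

Fuglede \cite{fug} conjectured in 1974 that a set in $\R^d$ carries an orthogonal basis of exponentials exactly when it tiles by translations. The first counterexample was found by Tao \cite{tao}, and both implications have recently been disproved in the plane \cite{zhang}. For convex bodies the conjecture is true, by a theorem of Lev and Matolcsi \cite{lm}. Their proof turns a basis of exponentials into a \emph{weak tiling}, in which the translates of the body are allowed to have fractional weights.

\medskip

In this paper we settle a question from \cite{klm} about the weak tilings of a convex body: can each of them be obtained by averaging proper tilings? The answer is yes on the line and in the plane. In every higher dimension it is no, already for the cube, and even for weak tilings which come from bases of exponentials.

\medskip

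Section \ref{sec2} contains the definitions, the question and the statements of our results. Section \ref{sec3} deals with the line and the plane. In Section \ref{sec4} we construct extremal weak tilings of the cube, and in Section \ref{sec5} we give the example arising from a spectrum.

\section{Weak tilings and averages of tilings}\label{sec2}

We write $\delta_x$ for the unit mass at $x$, and $\delta_T=\sum_{t\in T}\delta_t$. A convex body is a compact convex set with nonempty interior. Throughout, $Q=[0,1)^d$ is the unit cube. Taking it half-open changes nothing in the definitions below.

\begin{definition}
For a convex body $K\subset\R^d$, let $\W(K)$ be the set of positive, locally finite Borel measures $\mu$ such that
\[
1_K\ast\mu=1 \ \text{ a.e.},\qquad \mu\ge\delta_0 .
\]
Its elements are the \emph{weak tilings} by $K$, and those of the form $\delta_T$ are the \emph{proper tilings}. We call $\mu$ an \emph{average of tilings} if there is a probability measure $P$ on the proper tilings such that $\mu(B)=\int |T\cap B|\,dP(T)$ for all Borel sets $B$.
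\end{definition}

In the language of \cite{lm}, $\mu\in\W(K)$ means that $K$ tiles its complement weakly with the measure $\mu-\delta_0$. Integrating the tiling equation over $K$ shows that
\begin{equation}\label{gap}
\mu=\delta_0\quad\text{on the interior of } K-K .
\end{equation}

\medskip

Kolountzakis, Lev and Matolcsi proved that if $\W(K)\neq\emptyset$, then $K$ is a polytope which tiles $\R^d$ properly \cite[Theorem 1.4]{klm}. The proof verifies the conditions of the Venkov--McMullen theorem, so the tiling it produces is not built from the given measure. On the other hand, $\W(K)$ is convex, and it is compact and metrizable in the vague topology. Hence it has extreme points, and every proper tiling is one of them. This leads to the following question, one of the open problems in \cite{klm}: \emph{is every extreme point of $\W(K)$ a proper tiling?} By Choquet's theorem \cite{phelps}, this amounts to asking whether every weak tiling by $K$ is an average of tilings.

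\medskip

For finite unions of intervals, the analogous question was posed in \cite{klm2} and answered in the negative by Bell \cite{bell}. For the cube, there was some evidence in the positive direction. Keller's theorem \cite{keller} says that if $Q+T$ is a tiling, then
\begin{equation}\label{keller}
t-t' \text{ has a coordinate in } \Z\setminus\{0\}\ \text{ for all distinct } t,t'\in T .
\end{equation}
Chen, Fan, Kolountzakis and Lai \cite{cfkl} showed that the corresponding restriction holds for the support of every measure in $\W(Q)$.

\medskip

The closest earlier result that we know comes from physics. Baumeler and Wolf \cite{bw} studied a polytope of ``logically consistent classical processes'', whose vertices are all deterministic for two parties, but not for three. They do not speak of tilings. However, their polytope for three parties can be identified with the set of positive, $2\Z^3$-periodic solutions of $1_Q\ast\mu=1$ carried by $\frac12\Z^3$, with no atom prescribed at the origin. Thus the phenomenon of a fractional vertex is due to them, and by using such a vertex as one layer one can derive a negative answer to the question in $\R^4$. Our proofs do not rely on their work.

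\medskip

Our first result determines the dimensions in which the answer is positive.

\begin{theorem}\label{main}
If $K$ is a convex body in $\R$ or $\R^2$, then every extreme point of $\W(K)$ is a proper tiling. If $d\ge3$, then $\W(Q)$ has an extreme point which is not a proper tiling.
\end{theorem}

In fact, there is no restriction at all on the faces of $\W(Q)$. Recall that a convex subset of $\W(Q)$ is a \emph{face} if it contains the endpoints of every segment in $\W(Q)$ whose midpoint it contains. For example, the weak tilings carried by a fixed Borel set form a face. An extreme point of a face is an extreme point of $\W(Q)$.

\begin{theorem}\label{univ}
Let $d\ge 3$, and let $X$ be a nonempty, metrizable, compact convex subset of a locally convex space. Then $X$ is affinely homeomorphic to a face of $\W(Q)$ which contains no pure point measure. In particular, $\W(Q)$ has extreme points which are not pure point measures.
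\end{theorem}

One might still hope for a positive answer for the weak tilings that actually occur in Fuglede's problem. A set $\Lambda$ is a \emph{spectrum} of $Q$ if the functions $e^{2\pi i\langle\lambda,x\rangle}$, $\lambda\in\Lambda$, form an orthogonal basis of $L^2(Q)$. By \cite{ip,lrw}, this happens if and only if $Q+\Lambda$ is a tiling. The weak tiling which \cite{lm} associates with a spectrum is the Fourier transform of its autocorrelation measure. Suppose that the spectrum is periodic, $\Lambda=A+N\Z^d$, where $A$ consists of $N^d$ points distinct modulo $N\Z^d$. Then this weak tiling is
\begin{equation}\label{mul}
\mu_\Lambda=\sum_{x\in N^{-1}\Z^d}|c(x)|^2\delta_x,\qquad c(x)=\frac1{|A|}\sum_{a\in A}e^{2\pi i\langle a,x\rangle}.
\end{equation}
It is easy to check directly that $\mu_\Lambda\in\W(Q)$. We have $c(0)=1$. By the Poisson formula, $\hat\mu_\Lambda$ is a measure carried by $\Lambda-\Lambda$, with mass 1 at the origin, while $\hat 1_Q$ vanishes at all other points of $\Lambda-\Lambda$.

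\begin{theorem}\label{spec}
For every $d\ge3$ the cube $Q$ has a $2\Z^d$-periodic spectrum $\Lambda$ such that $\mu_\Lambda$ is not an average of tilings.
\end{theorem}

\section{The line and the plane}\label{sec3}

We begin with a lemma on cubes which is valid in all dimensions. For a measure $\mu$ on $\R^d$ and $n\in\Z^d$, define a measure $\mu_n$ on $Q$ by $\mu_n(B)=\mu(n+B)$. We refer to $n+Q$ as the \emph{cell} $n$. For $I\subset\{1,\dots,d\}$, let $\mu_n^I$ be the marginal of $\mu_n$ on the coordinates in $I$. Finally, put $\Delta_af(n)=f(n+e_a)-f(n)$, where $e_1,\dots,e_d$ is the standard basis.

\begin{lemma}\label{cells}
Let $\mu\in\W(Q)$. Then every $\mu_n$ is a probability measure, $\mu_0=\delta_0$, and for every nonempty $I$ and every $n$ we have
\[
\Big(\prod_{a\in I}\Delta_a\Big)\mu^I_n=0 .
\]
\end{lemma}

\begin{proof}
The tiling equation says that $\mu(y+(0,1]^d)=1$ for almost every $y$. Given any $x$, let $y\to x$ through such points, with $y_a<x_a$ for all $a$. By dominated convergence, $\mu(x+Q)=1$. Together with \eqref{gap}, this gives the first two assertions.

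For $0\le r\le1$ we have
\[
1_{[1,1+r)}-1_{[0,r)}=1_{[r,1+r)}-1_{[0,1)} .
\]
Take the tensor product of these identities, with parameters $r_a$, over $a\in I$, and of $1_{[0,1)}$ in the remaining coordinates. Translate by $n$ and integrate with respect to $\mu$. The left side becomes the value of $(\prod_{a\in I}\Delta_a)\mu_n^I$ on the box $\prod_{a\in I}[0,r_a)$. The right side becomes an alternating sum of $2^{|I|}$ ones, which is zero. A finite signed measure on $[0,1)^I$ which vanishes on all these boxes is zero.
\end{proof}

For $d=1$ the lemma shows that $\W(Q)=\{\delta_\Z\}$. In the plane, by the theorem from \cite{klm} quoted above, we only need to consider convex bodies which tile. It is classical that these are the parallelograms and the centrally symmetric hexagons. The question is invariant under affine maps, so we may take the parallelogram to be a square.

\begin{lemma}\label{square}
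For $d=2$, every extreme point of $\W(Q)$ is a proper tiling.
\end{lemma}

\begin{proof}
Let $\mu\in\W(Q)$. Lemma \ref{cells} with $I=\{1\}$ and $I=\{2\}$ gives
\[
\mu_{(m,0)}=\delta_0\otimes a_m,\qquad \mu_{(0,n)}=b_n\otimes\delta_0,
\]
where $a_m,b_n$ are probability measures on $[0,1)$ and $a_0=b_0=\delta_0$. With $I=\{1,2\}$ it gives
\[
\mu_{(m,n)}=\delta_0\otimes a_m+b_n\otimes\delta_0-\delta_{(0,0)} ,
\]
that is,
\begin{equation}\label{ab}
\mu=\sum_{m}\delta_m\otimes(a_m\ast\delta_\Z)+\sum_n(b_n\ast\delta_\Z)\otimes\delta_n-\delta_{\Z^2}.
\end{equation}
This measure is positive if and only if
\begin{equation}\label{pos}
a_m\big((0,1)\big)+b_n\big((0,1)\big)\le1\qquad\text{for all } m,n.
\end{equation}
Conversely, each of the three terms in \eqref{ab} has convolution $1$ with $1_Q$. So \eqref{ab} is an affine bijection between $\W(Q)$ and the pairs of sequences $(a,b)$ as above which satisfy \eqref{pos}.

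Assume that $\mu$ is extreme, and put $\theta=\sup_m a_m((0,1))$. If $0<\theta<1$, then by \eqref{pos} we can write
\[
a_m=\theta a_m'+(1-\theta)\delta_0,\qquad b_n=\theta\delta_0+(1-\theta)b_n'
\]
with probability measures $a'_m,b'_n$. This represents $(a,b)$ as a convex combination of the admissible pairs $(a',\delta_0)$ and $(\delta_0,b')$. They are distinct because some $a'_m\ne\delta_0$, a contradiction.

Hence $\theta=0$ or $\theta=1$, so either all $a_m$ or all $b_n$ are equal to $\delta_0$. By symmetry we may assume the latter. Then \eqref{pos} puts no restriction on the $a_m$, and extremality forces each $a_m$ to be a point mass $\delta_{r_m}$. Thus $\mu=\delta_T$ with $T=\{(m,n+r_m):m,n\in\Z\}$.
\end{proof}

\begin{lemma}\label{hex}
If $H$ is a centrally symmetric hexagon, then $\W(H)$ consists of the lattice tiling alone.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_6$ be the vertices in cyclic order, with indices taken modulo 6. The six vectors $p_i-p_{i+2}$ come in opposite pairs and generate a lattice $L$ along which $H$ tiles.

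Let $C(y)$ be the tangent cone of $H$ at $y\in H$, and put $C(y)=\emptyset$ for $y\notin H$. Then $1_H(y+\varepsilon\xi)\to1_{C(y)}(\xi)$ as $\varepsilon\downarrow0$. Let $\mu\in\W(H)$. We evaluate the tiling equation at $p_1+\varepsilon\xi$, and let $\varepsilon\to0$ along a sequence. By dominated convergence,
\begin{equation}\label{cones}
\int 1_{C(p_1-t)}(\xi)\,d\mu(t)=1\qquad\text{for a.e. }\xi .
\end{equation}

Let $S_i$ be the sector between the directions $p_{i+1}-p_i$ and $p_{i+2}-p_{i+1}$. These six sectors partition the plane, up to boundaries. The cone $C(p_i)$ consists of $S_i$ and $S_{i+1}$. At any other boundary point the cone consists of three consecutive sectors, and at an interior point of all six.

By \eqref{cones}, each sector is covered with total weight 1. The atom at $t=0$ already supplies this weight to $S_1$ and $S_2$. So the only other nonempty cones which can have positive weight are
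\[
S_3S_4,\qquad S_4S_5,\qquad S_5S_6,\qquad S_3S_4S_5,\qquad S_4S_5S_6,
\]
where juxtaposition denotes union. Comparing the weights on $S_3$ and $S_4$, we see that the second and the fifth cone have weight 0. Comparing $S_5$ and $S_6$, we see that so does the fourth. Hence $S_3S_4=C(p_3)$ has weight 1, which means that $\mu(\{p_1-p_3\})=1$.

The same argument at the other vertices gives $\mu(\{p_i-p_{i+2}\})=1$ for all $i$. Moving any of these atoms to the origin produces another element of $\W(H)$, so by induction $\mu\ge\delta_L$. Since $1_H\ast\delta_L=1$ a.e., it follows that $\mu=\delta_L$.
\end{proof}

This proves the first half of Theorem \ref{main}.

\section{Extremal weak tilings in space}\label{sec4}

In this section $d=3$. We denote cells by $n=(i,j,k)$, and points of $Q$ by $(u,v,w)$.

\medskip

The plan is to average a family of tilings $T_s$ with respect to a probability measure $\rho$, and then to slide one column with weight $1/2$. The tilings are built layer by layer. In each of them the column is obstructed in some layer, but in each layer it is free with probability at least $1/2$.

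\medskip

Fix a Borel set $S\subset(0,1)$ and Borel subsets $E_1,E_2,\ldots$ of $S$, with $E_2=S\setminus E_1$. Put $E_k=\emptyset$ for $k\le0$. Let $M$ be the set of Borel probability measures $\rho$ on $S$ such that
\begin{equation}\label{half}
\rho(E_k)=\tfrac12\qquad\text{for all }k\ge1 .
\end{equation}
For $s\in S$, let $T_s$ be the set which has exactly one point $n+(u,v,w)$ in each cell $n=(i,j,k)$, given by
\begin{equation}\label{ts}
\begin{aligned}
u&=s &&\text{if } j=1 \text{ or } s\in E_k, &\qquad u&=0\ \text{ otherwise},\\
v&=\tfrac12 &&\text{if } i=1 \text{ and } s\in E_k, & v&=0\ \text{ otherwise},\\
w&=\tfrac12 &&\text{if } (i,j)=(2,1), & w&=0\ \text{ otherwise}.
\end{aligned}
\end{equation}

\begin{lemma}\label{tiling}
For every $s\in S$, the measure $\delta_{T_s}$ is a proper tiling by $Q$.
\end{lemma}

\begin{proof}
Start from $\Z^3$, and slide by $se_1$ every row $\Z\times\{j\}\times\{k\}$ for which $j=1$ or $s\in E_k$. If $s\in E_k$, the whole layer $k$ has been moved, so its cubes with $i=1$ still form a column in direction $e_2$. Slide each such column by $e_2/2$. The cubes with $(i,j)=(2,1)$ have all been moved by exactly $se_1$, so they form a column in direction $e_3$. Slide it by $e_3/2$. Each step preserves the tiling property, the cube at the origin is never moved, and the result is $T_s$.
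\end{proof}

Let $C=\{0\}\times\{2\}\times\Z$. For $\rho\in M$ define
\begin{equation}\label{murho}
\mu^\rho=\int_S\delta_{T_s}\,d\rho(s)+\tfrac12\big(\delta_{C+e_3/2}-\delta_C\big),
\end{equation}
and consider the Borel set
\[
\Sigma=\Big(\bigcup_{s\in S}T_s\ \cup\ (C+e_3/2)\Big)\setminus\{(0,2,k):k\ge1\}.
\]

\begin{lemma}\label{face}
The map $\rho\mapsto\mu^\rho$ is an affine bijection from $M$ onto the face of $\W(Q)$ consisting of the weak tilings carried by $\Sigma$.
\end{lemma}

\begin{proof}
Let $\rho\in M$. The integral in \eqref{murho} gives the point $(0,2,k)$ the mass $1-\rho(E_k)$, which is $1/2$ for $k\ge1$ and $1$ for $k\le0$. Hence $\mu^\rho$ is positive and is carried by $\Sigma$. It has mass 1 at the origin. As $Q+C=Q+C+e_3/2$, Lemma \ref{tiling} gives $\mu^\rho\in\W(Q)$. The map is clearly affine. It is injective because, in the cell $(0,1,0)$, the measure $\mu^\rho$ is the image of $\rho$ under $s\mapsto(s,1,0)$.

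\medskip

Conversely, let $\mu\in\W(Q)$ be carried by $\Sigma$. By \eqref{ts}, every point $(i,j,k)+(u,v,w)$ of $\Sigma$, with $(u,v,w)\in Q$, has the following properties.
\begin{itemize}
\item[(a)] If $j=1$ then $u\in S$, and if $j\ne1$ then $u\in E_k\cup\{0\}$.
\item[(b)] If $i=1$ and $u\in E_k$ then $v=1/2$, and otherwise $v=0$.
\item[(c)] If $(i,j)=(2,1)$ then $w=1/2$, and if $(i,j)\notin\{(2,1),(0,2)\}$ then $w=0$.
\end{itemize}
We apply Lemma \ref{cells} four times.

\medskip

First take $I=\{1\}$. The $u$-marginal of $\mu_{(i,j,k)}$ does not depend on $i$. We denote it by $\rho_{j,k}$.

\medskip

Next take $I=\{1,3\}$ and a Borel set $B\subset S$. By (c), the set $\{u\in B,\ w=1/2\}$ has mass $\rho_{1,k}(B)$ in the cell $(2,1,k)$, and mass $0$ in the cell $(1,1,k)$. The difference of these masses does not depend on $k$. So, by (a), all the $\rho_{1,k}$ are equal to a single probability measure $\rho$ on $S$.

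\medskip

Now take $I=\{1,2\}$ and a Borel set $B\subset E_k$. By (b), the set $\{u\in B,\ v=1/2\}$ has mass $\rho_{j,k}(B)$ in the cell $(1,j,k)$, and mass $0$ in the cell $(0,j,k)$. The difference does not depend on $j$, so $\rho_{j,k}(B)=\rho_{1,k}(B)=\rho(B)$. By (a) again,
\begin{equation}\label{rjk}
\rho_{j,k}=\rho|_{E_k}+\big(1-\rho(E_k)\big)\delta_0\qquad (j\ne1).
\end{equation}

\medskip

Finally take $I=\{3\}$. The mass $h$ of the set $\{w=1/2\}$ in the cell $(0,2,k)$ does not depend on $k$. For $k\ge1$, the only points of $\Sigma$ in this cell are those with $(u,v,w)=(s,0,0)$, $s\in E_k$, and the one with $(u,v,w)=(0,0,1/2)$. Since the cell has total mass 1, \eqref{rjk} gives
\[
\rho(E_k)=1-h\qquad(k\ge1).
\]
The sets $E_1$ and $E_2$ are complementary, so $h=1/2$ and $\rho\in M$.

\medskip

It remains to note that $\rho$ determines $\mu$. In a cell with $(i,j)\ne(0,2)$, the coordinates $v$ and $w$ are functions of $u$, by (b) and (c), and we know the $u$-marginal. In the cell $(0,2,k)$, the points $(s,0,0)$ carry $\rho|_{E_k}$, the point $(0,0,1/2)$ carries $1/2$, and any remaining mass is at $(0,0,0)$. All of this applies equally to $\mu^\rho$, so $\mu=\mu^\rho$.
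\end{proof}

We can now give the promised example. Take $S=\{1/3,2/3\}$, $E_2=\{2/3\}$, and $E_k=\{1/3\}$ for all other $k\ge1$. Then $M$ has a single element. By Lemma \ref{face}, the corresponding measure \eqref{murho} forms a face by itself, so it is an extreme point of $\W(Q)$. It has an atom of mass $1/2$ at $(0,2,1/2)$, and therefore it is not a proper tiling. This proves Theorem \ref{main} for $d=3$.

\medskip

For Theorem \ref{univ} we need to know that conditions of the form \eqref{half} can describe an arbitrary compact convex set.

\begin{lemma}\label{encode}
Let $X$ be as in Theorem \ref{univ}. The sets $S$ and $E_k$ can be chosen so that all elements of $M$ are non-atomic, and there is an affine bijection $X\to M$ which is continuous for the total variation norm.
\end{lemma}

\begin{proof}
We first put $X$ in a standard form. A sequence of continuous affine functions $X\to[0,1]$ which separates points embeds $X$ in $[0,1]^\N$. By the Hahn--Banach theorem and the Lindel\"of property, the image is cut out of $[0,1]^\N$ by countably many inequalities $\ell_m\ge0$, where each $\ell_m$ is an affine function of finitely many coordinates. Scale each $\ell_m$ so that it is at most 1 on $[0,1]^\N$, and adjoin its value as a new coordinate. After this, $X$ is the set of all $y\in[0,1]^\N$ which satisfy a countable system of affine equations, each involving finitely many coordinates.

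\medskip

Let $S_0=[0,1)\times\{+,-\}$ and $S=S_0\times\{0,1\}$. We identify $S$ with a union of four disjoint subintervals of $(0,1)$. Put $E_1=S_0\times\{0\}$ and $E_2=S_0\times\{1\}$. The remaining sets $E_k$ will be of the form
\[
E(B,B')=\big((S_0\setminus B)\times\{0\}\big)\cup\big(B'\times\{1\}\big),\qquad B,B'\subset S_0 .
\]
Given $\rho(E_1)=1/2$, the condition $\rho(E(B,B'))=1/2$ says that
\[
\rho(B\times\{0\})=\rho(B'\times\{1\}).
\]
We first impose this with $B=B'$, for all products $B$ of a dyadic interval and a sign. This forces $\rho=\sigma\otimes\frac12(\delta_0+\delta_1)$, where $\sigma$ is a probability measure on $S_0$. We are then free to impose any countable family of conditions $\sigma(B)=\sigma(B')$. We use three kinds.

\medskip

First, for every dyadic interval $J\subset[0,1)$, with halves $J'$ and $J''$, we require that $J'\times\{+,-\}$ and $J''\times\{+,-\}$ have equal measure. This says that the projection of $\sigma$ to $[0,1)$ is Lebesgue measure.

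\medskip

Second, let $I_r=[1-2^{1-r},1-2^{-r})$ for $r\ge1$. For every dyadic interval $J$ contained in some $I_r$, we require that $J'\times\{+\}$ and $J''\times\{+\}$ have equal measure. The solutions of the conditions so far are exactly the measures $\sigma_y$, $y\in[0,1]^\N$, which have constant density $y_r$ on $I_r\times\{+\}$ and $1-y_r$ on $I_r\times\{-\}$.

\medskip

Third, using $1=y_1+(1-y_1)$, write each of the equations defining $X$ as
\[
\sum_r\big(\alpha_ry_r+\beta_r(1-y_r)\big)=\sum_r\big(\alpha'_ry_r+\beta'_r(1-y_r)\big),
\]
where the sums are finite and the coefficients are nonnegative. After multiplying by a small positive number, the coefficients with index $r$ are at most $|I_r|$. Let $B$ be the union, over $r$, of an interval of length $\alpha_r$ in $I_r\times\{+\}$ and an interval of length $\beta_r$ in $I_r\times\{-\}$. Define $B'$ in the same way from the right side. The equation is then equivalent to $\sigma_y(B)=\sigma_y(B')$, and we impose this condition.

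\medskip

Enumerate all the sets $E(B,B')$ that we have used as $E_3,E_4,\dots$. Then $M$ consists of the measures $\sigma_y\otimes\frac12(\delta_0+\delta_1)$ with $y\in X$. They are non-atomic and depend affinely on $y$. Moreover,
\[
\|\sigma_y-\sigma_{y'}\|=2\sum_r2^{-r}|y_r-y_r'|,
\]
which gives both injectivity and continuity.
\end{proof}

Each $T_s$ has one point in each cell, so $\rho\mapsto\mu^\rho$ is continuous from the total variation norm to the vague topology. Lemmas \ref{face} and \ref{encode} therefore give a continuous affine bijection from $X$ onto a face of $\W(Q)$. It is a homeomorphism because $X$ is compact. Every measure in this face is non-atomic, with mass 1, on the cell $(0,1,0)$. This proves Theorem \ref{univ} for $d=3$. The last assertion of that theorem follows by taking $X$ to be a point.

\section{The weak tiling of a spectrum}\label{sec5}

We continue with $d=3$. Our spectrum is a well-known periodic cube tiling, with three families of columns pointing in three directions (the ``rod tiling'', see \cite{di}). Starting from $\Z^3$, slide
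\begin{itemize}
\item by $e_1/10$ the points $(i,j,k)$ with $j$ even and $k$ odd,
\item by $e_2/10$ the points with $k$ even and $i$ odd,
\item by $e_3/10$ the points with $i$ even and $j$ odd.
\end{itemize}
The three families are disjoint, and each is a union of full columns in the direction in which it slides. The resulting set $\Lambda$ is therefore a $2\Z^3$-periodic tiling set, and hence a spectrum of $Q$.

\medskip

We will separate $\mu_\Lambda$ from the averages of tilings by counting points in a finite set. This is the method by which non-contextuality inequalities are obtained from graphs of mutually exclusive events \cite{csw}. Here the exclusion comes from \eqref{keller}. Let $F=F_1\cup F_2$, where $F_1$ consists of the nine points obtained by permuting the coordinates of
\[
\big(m,\tfrac12,\tfrac12\big),\qquad m\in\{-3,3,5\},
\]
and $F_2$ consists of the six points obtained by permuting the coordinates of $(\frac12,3,-3)$.

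\begin{lemma}\label{three}
If $Q+T$ is a tiling, then $|T\cap F|\le3$.
\end{lemma}

\begin{proof}
For $a\in\{1,2,3\}$ and $m=\pm3$, let $F_{a,m}=\{x\in F:x_a=m\}$. Up to a permutation of the coordinates, this set is
\[
\Big\{\big(m,\tfrac12,\tfrac12\big),\ \big(m,-m,\tfrac12\big),\ \big(m,\tfrac12,-m\big)\Big\}.
\]
No difference of two of these points has a nonzero integer coordinate. By \eqref{keller}, $T$ contains at most one point from each of the six sets $F_{a,m}$.

Assume first that $T\cap F_1=\emptyset$. Every point of $F_2$ lies in two of the sets $F_{a,m}$, so $2|T\cap F|\le6$.

Assume now that $T$ contains a point of $F_1$. By symmetry we may take it to be $t=(m,\frac12,\frac12)$. If $x\in F$ and $x_1=\frac12$, then each coordinate of $x-t$ is either zero or not an integer, so $x\notin T$. Hence $T\cap F$ is contained in $F_{1,3}\cup F_{1,-3}\cup\{(5,\frac12,\frac12)\}$, and it has at most three points.
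\end{proof}

\begin{lemma}\label{mass}
We have $\mu_\Lambda(F)=\dfrac{18+3\sqrt5}{8}>3$.
\end{lemma}

\begin{proof}
In \eqref{mul} take $N=2$, and let $A$ consist of the images of the eight points of $\{0,1\}^3$. For $x\in\frac12\Z^3$ put $\epsilon_a=e^{2\pi ix_a}=\pm1$ and $z_a=e^{2\pi ix_a/10}$. The points $(0,0,0)$ and $(1,1,1)$ are not moved, and the other six form one pair in each family. Thus
\[
8c(x)=1+\epsilon_1\epsilon_2\epsilon_3+(1+\epsilon_1)\epsilon_3z_1+(1+\epsilon_2)\epsilon_1z_2+(1+\epsilon_3)\epsilon_2z_3 .
\]
This expression is invariant under cyclic permutations of the coordinates.

At $x=(m,\frac12,\frac12)$ we have $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,-1,-1)$, so $8c(x)=2(1-z_1)$ and
\[
|c(x)|^2=\frac14\sin^2\frac{\pi m}{10}.
\]
This equals $\frac14$ for $m=5$, and $\frac{3+\sqrt5}{32}$ for $m=\pm3$.

At $x=(\frac12,\pm3,\mp3)$ we have $(\epsilon_1,\epsilon_2,\epsilon_3)=(-1,1,1)$, so $8c(x)=2(z_3-z_2)$ and
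\[
|c(x)|^2=\frac14\sin^2\frac{6\pi}{10}=\frac{5+\sqrt5}{32}.
\]
Every point of $F$ is a cyclic permutation of one of these five points. Therefore
\[
\mu_\Lambda(F)=3\cdot\frac14+6\cdot\frac{3+\sqrt5}{32}+6\cdot\frac{5+\sqrt5}{32}=\frac{18+3\sqrt5}{8},
\]
which exceeds 3 because $\sqrt5>2$.
\end{proof}

By Lemma \ref{three}, every average of tilings gives $F$ a mass of at most 3. So $\mu_\Lambda$ is not such an average, and Theorem \ref{spec} holds for $d=3$.

\medskip

It remains to pass to dimensions $d>3$. A measure carried by $\R^3\times\Z^{d-3}$ satisfies $1_Q\ast\mu=1$ if and only if each of its three-dimensional layers satisfies the corresponding equation in $\R^3$. The only solution carried by $\Z^3$ is $\delta_{\Z^3}$. Hence the weak tilings carried by
\[
\big(\Sigma\times\{0\}\big)\cup\big(\Z^3\times(\Z^{d-3}\setminus\{0\})\big)
\]
are exactly the measures with some $\mu^\rho$ in the layer $0$ and $\delta_{\Z^3}$ in all other layers. They form a face of $\W(Q)$ which is affinely homeomorphic to the face in Lemma \ref{face}. This completes the proofs of Theorems \ref{main} and \ref{univ}.

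\medskip

For Theorem \ref{spec} we use the spectrum $\Lambda\times\Z^{d-3}$, whose weak tiling is $\mu_\Lambda\otimes\delta_{\Z^{d-3}}$. This measure gives $F\times\{0\}$ a mass greater than 3. The proof of Lemma \ref{three} used only \eqref{keller}, so it applies without change to $F\times\{0\}$ and to cube tilings of $\R^d$. Hence $\mu_\Lambda\otimes\delta_{\Z^{d-3}}$ is not an average of tilings.

\end{document}
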